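\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Calibrated Laminations]{Existence of Calibrated Minimal Laminations\\ for Group Actions on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of Moser, Bangert and Auer--Bangert straightens measured codimension one foliations to minimal laminations in an arbitrary Riemannian metric. In this paper, we remove the transverse measure.

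We prove that every fixed point free action of the fundamental group of a complete, finite volume manifold $M$ on the line is realized by a nested family of area minimizing hypersurfaces in the universal cover, all calibrated by a single closed form on $M$. In particular, every taut, cooriented, $\R$-covered foliation of a closed manifold lies at bounded distance from such a family, for every metric. When $\dim M\leq 6$, we also show that the resulting lamination extends to a foliation of the Riemannian product $M\times S^1$ by minimal hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

By the work of Sullivan \cite{Su} and Harvey--Lawson \cite{HL}, the leaves of a smooth taut foliation of codimension one are minimal, and in fact calibrated, for a suitable Riemannian metric. The situation is much less clear when the metric is given in advance. Hass \cite{Ha} studied least area surfaces in foliated $3$-manifolds, and the problem of making the leaves minimal in a prescribed metric appears in Calegari's problem list \cite{Cal}. Gaps can open between the leaves, so in general one can only ask for a lamination.

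\begin{question}\label{q:main}
Let $\F$ be a taut foliation of a closed Riemannian manifold. Can its lifted leaves be moved, equivariantly and by a bounded distance, to minimal hypersurfaces which do not cross each other?
\end{question}

The answer is positive for foliations defined by closed $1$-forms. This is due to Moser \cite{Mo} and Bangert \cite{Ban} on tori (see also \cite{CL}), and to Auer--Bangert \cite{AB} on closed manifolds. Here the fundamental group acts on the leaf space $\R$ by translations, and one minimizes the total area of the leaves with respect to the transverse measure. For other actions there is in general no such measure, and hence no functional to minimize. The leaves may have exponential growth, and their limit sets may be the whole sphere at infinity, in which case convex hulls provide no barriers.

In this paper, we treat all actions on the line, and so answer Question \ref{q:main} for $\R$-covered foliations. \textbf{Throughout the paper, $M$ is a connected, complete Riemannian manifold of dimension $n\geq2$ and finite volume, $\tM$ is its universal cover, and $\Gamma=\pi_1(M)$.} A \emph{calibration} is a divergence free vector field $X$ on $M$ with $|X|\leq1$, which is the same as a closed $(n-1)$-form of comass at most one (Definition \ref{def:cal}).

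\begin{thm}[Calibrations from Actions on the Line]\label{thm:main}
Let $\rho:\Gamma\to\Homeo_+(\R)$ be an action with no global fixed point. Then there are a calibration $X$ on $M$ and a locally bounded measurable function $u:\tM\to\R$ with $u(\gamma x)=\rho(\gamma)u(x)$, such that $X$ calibrates the sets $\{u>t\}$ and $\{u\geq t\}$ for every $t\in\R$.

The boundaries of these sets are nonempty and area minimizing. If $n\leq7$, their union projects to a minimal lamination $\Lambda$ of $M$.
\end{thm}

No regularity of the action is assumed. We also stress that $X$ lives on $M$, which is stronger than asking each hypersurface to minimize area in $\tM$.

Next, we apply this to foliations.

\begin{thm}[Straightening $\R$-covered Foliations]\label{thm:fol}
Let $M$ be closed, with any Riemannian metric, and let $\F$ be a taut, cooriented, $\R$-covered foliation with lifted leaves $\{L_t\}_{t\in\R}$. Then there are a constant $R$ and a decreasing, $\Gamma$-equivariant family of sets $E_t\subset\tM$, calibrated by one calibration on $M$, such that the Hausdorff distance between $\partial E_t$ and $L_t$ is at most $R$ for all $t$.
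\end{thm}

Finally, we show that the gaps of $\Lambda$ can always be filled after adding one dimension.

\begin{thm}[Minimal Foliations of Products]\label{thm:product}
If $n\leq6$, the calibration in Theorem \ref{thm:main} can be chosen locally Lipschitz, and so that the Riemannian product $M\times S^1$ has an $S^1$-invariant Lipschitz foliation by smooth minimal hypersurfaces which contains $\Lambda\times S^1$ as a union of leaves.
\end{thm}

These results apply to manifolds with no real cohomology in degree one, where the measured theory gives nothing.

\begin{cor}\label{cor:qhs}
Let $M$ be closed, with $n\leq 6$ and $b_1(M)=0$, and assume that $\Gamma$ has a nontrivial left-orderable quotient. Then, for every metric, $M$ contains a nonempty minimal lamination which is calibrated by a Lipschitz calibration, has no compact leaf, and carries no transverse invariant measure.
\end{cor}

For example, the integer $p$-surgeries on the figure eight knot with $|p|\geq5$ are non-Haken hyperbolic rational homology spheres \cite{Th}, and they carry the cooriented $\R$-covered foliations of Anosov flows \cite{Fe}. All of the results above apply to their hyperbolic metrics.

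\begin{rem}[What Is Not Proved]
We minimize among all hypersurfaces, with no constraint on their topology. When $n=3$, we do not claim that $\partial E_t$ is a plane, or that $\Lambda$ is isotopic to a splitting of $\F$. We also do not answer Question \ref{q:main} for foliations with branching.
\end{rem}

The proof of Theorem \ref{thm:main} replaces minimization by a fixed point argument. We approximate $M$ by a finite weighted graph, and let each edge pull its two endpoints toward each other with a force depending only on their order in $\R$. An equilibrium exists once we impose one linear constraint, which keeps the configuration from drifting to infinity. The internal forces sum to zero, so the constraint turns out to exert no force at all. In the limit, the edge forces converge to the calibration.

\subsubsection*{Organization of the paper} Section \ref{sec:back} collects the background and reviews related results. In Section \ref{sec:graph}, we solve the discrete problem. In Section \ref{sec:limit}, we pass to the limit and prove Theorems \ref{thm:main} and \ref{thm:fol}. Section \ref{sec:product} contains the proofs of Theorem \ref{thm:product} and Corollary \ref{cor:qhs}. We close with a summary and some open questions in Section \ref{sec:final}.

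\section{Background}\label{sec:back}

In this section, we fix the notation and state the known results that we use.

\subsection{Actions on the Line}
A nontrivial countable left-orderable group acts on $\R$ by orientation preserving homeomorphisms with no global fixed point \cite{DNR}.

A cooriented foliation $\F$ is \emph{$\R$-covered} if the leaf space of its lift to $\tM$ is homeomorphic to $\R$. The quotient map $u_0:\tM\to\R$ is then continuous and equivariant for an action $\rho:\Gamma\to\Homeo_+(\R)$, and the lifted leaves are the sets $L_t=u_0^{-1}(t)$. We call $\F$ \emph{taut} if each leaf meets a closed transversal. Since $u_0$ is strictly monotone along a lifted transversal, $\rho$ has no global fixed point in this case.

\subsection{Area Minimizing Boundaries}\label{sec:gmt}
For a set $E$ of locally finite perimeter, $|D\one_E|$ is the perimeter measure and $\partial E$ is its support. We call $E$ \emph{minimizing} if no compactly supported change of $E$ lowers the perimeter. We use the following standard facts in a Riemannian manifold of dimension $d$ \cite{Gi,Si}.

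\begin{enumerate}
\item[(G1)] For a compact set $K$ there are $r,c>0$ with the following property. If $E$ is minimizing and $E\cap K$ has positive volume, then $E$ has volume at least $c$ in the $r$-neighborhood of $K$. The same holds for the complement of $E$.
\item[(G2)] If $d\leq7$, minimizing boundaries are smooth embedded minimal hypersurfaces. On compact sets they are graphs over balls of uniform radius in their tangent planes, with uniform bounds on all derivatives. In particular, convergence of minimizing sets in $L^1_{loc}$ implies smooth local convergence of their boundaries.
\item[(G3)] A closed union of disjoint minimal hypersurfaces satisfying the bounds in (G2) is a lamination; see \cite{So,Bac}.
\end{enumerate}

We also use that on a sufficiently small geodesic ball $B\subset M$, the Dirichlet problem for the minimal surface equation has a solution in $C^2(\overline B)\cap C^\infty(B)$ for all smooth boundary values \cite{DHL}.

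\subsection{Calibrations}
We use the pairing of Anzellotti \cite{An} in the following form.

\begin{defn}\label{def:cal}
A \emph{calibration} is a measurable vector field $X$ on $M$ with $|X|\leq1$ and $\int\ip{X}{\nabla\varphi}=0$ for all $\varphi\in C_c^\infty(M)$. We also write $X$ for its lift. For $E\subset\tM$ of locally finite perimeter, set
\[
\mu_{X,E}(\varphi)=\int\varphi\,d|D\one_E|+\int_E\ip{X}{\nabla\varphi},\qquad \varphi\in C_c^\infty(\tM).
\]
We say that $X$ \emph{calibrates} $E$ if $\mu_{X,E}=0$.
\end{defn}

If $X$ is continuous and $\partial E$ is smooth, this says that $X$ is the inner unit normal along $\partial E$.

\begin{lem}\label{lem:cal}
Let $X$ be a calibration.
\begin{enumerate}
\item $\mu_{X,E}$ is a nonnegative measure for every $E$ of locally finite perimeter.
\item A calibrated set is minimizing.
\item An $L^1_{loc}$ limit of calibrated sets is calibrated.
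\item A $\Gamma$-invariant calibrated set is null or has null complement.
\end{enumerate}
\end{lem}

\begin{proof}
Take smooth functions $f_j\to\one_E$ in $L^1_{loc}$ with $|\nabla f_j|\,dx\to|D\one_E|$ weakly. For $\varphi\geq0$,
\[
-\int f_j\ip{X}{\nabla\varphi}=\int\varphi\ip{X}{\nabla f_j}\leq\int\varphi|\nabla f_j|,
\]
and (1) follows. For (2), let $E'$ agree with the calibrated set $E$ outside a compact set, and let $\varphi\geq0$ equal $1$ near that set. Then $\mu_{X,E'}(\varphi)\geq0=\mu_{X,E}(\varphi)$, and the terms involving $\nabla\varphi$ are the same on both sides. Part (3) follows from (1) and the lower semicontinuity of the perimeter.

In (4), the set descends to $M$, and so does the local identity $\mu_{X,E}=0$. Test it with a cutoff function which equals $1$ on a ball of radius $r$ and has gradient at most $1/r$. The perimeter in that ball is then at most $\vol(M)/r$. Hence the perimeter vanishes, and we conclude since $M$ is connected.
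\end{proof}

\subsection{Related Results}
For actions by translations, the relation between laminations, functions of least gradient and calibrations is developed in \cite{AB,BC,DU,Bac}, and it rests on convex duality. In dimension three, the combinatorial problem of putting an essential lamination in normal form was studied by Brittenham \cite{Br} and Gabai \cite{Ga}. For a general action on the line, Deroin--Kleptsyn--Navas--Parwani \cite{DKNP} found a coordinate in which symmetric random walks have no drift. Their equation is linear and is solved by changing the coordinate, whereas ours is independent of the coordinate.

Our approximation of the perimeter is a version of the formula of Bourgain--Brezis--Mironescu and D\'avila \cite{BBM,Da}. The use of antisymmetric functions of two points as nonlocal calibrations is taken from \cite{MRT,Cab}. In Section \ref{sec:product}, we use the dual formulation of the minimal surface equation \cite{ET}, and Solomon's observation that Harnack's inequality makes minimal foliations Lipschitz \cite{So}.

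\section{The Discrete Problem}\label{sec:graph}

In this section and in the proof of Theorem \ref{thm:main}, \textbf{we identify $\R$ with $(-1,1)$, and extend each $\rho(\gamma)$ to $[-1,1]$ by fixing the endpoints.}

\subsection{Cells and Edges}
Exhaust $M$ by compact, connected, smooth domains $M_k$, with $M_k=M$ if $M$ is closed. Let $\tM_k\subset\tM$ be the preimage of $M_k$. Choose $\e_k\in(0,1/k)$ smaller than the injectivity radius at all points of $M_k$. We write $\e=\e_k$ when $k$ is clear.

Partition $M_k$ into finitely many Borel sets of positive volume, each contained in a ball of radius $\e^2$. Their lifts partition $\tM_k$, and we call these lifts \emph{cells}. The group $\Gamma$ permutes the cells freely. Fix $o\in\tM$, and choose in each orbit a cell nearest to $o$. Call the chosen cells $Q_1,\dots,Q_N$, and put $D_k=\bigcup Q_i$. The part of $D_k$ lying over a given compact subset of $M$ stays in a bounded set independent of $k$.

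Let $\B=\{w\in T\tM:|w|\leq1\}$, with the measure $dm=dx\,dw$. The geodesic flow $G_\tau$ preserves $\B$ and $m$. We regard $w\in\B$ as an edge from its base point $x=x(w)$ to the point
\[
y=y(w)=\exp_x(\e w).
\]
The involution $\iota(w)=-G_\e(w)$ preserves $m$ and exchanges $x$ and $y$.

\subsection{Balanced Flows}
The following lemma is the heart of the paper.

\begin{lem}[Balanced Flows]\label{lem:discrete}
There are an equivariant function $u_k:\tM_k\to(-1,1)$, constant on cells, and a $\Gamma$-invariant measurable function $s_k:\B\to[-1,1]$, vanishing unless $x,y\in\tM_k$, such that:
\begin{enumerate}
\item[(a)] $s_k\circ\iota=-s_k$;
\item[(b)] $s_k\cdot(u_k(y)-u_k(x))=|u_k(y)-u_k(x)|$ for almost every edge with $x,y\in\tM_k$;
\item[(c)] $\int_{\{x\in Q\}}s_k\,dm=0$ for every cell $Q$;
\item[(d)] $\int_{D_k}u_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For cells $Q,Q'$, let $c(Q,Q')=m(\{x\in Q,\ y\in Q'\})$. This is symmetric and $\Gamma$-invariant. Call $(Q,Q')$ \emph{adjacent} if $c(Q,Q')>0$. There are finitely many orbits of adjacent pairs. Let $\mathcal S$ be the compact convex set of invariant antisymmetric functions $s$ on adjacent pairs with $|s|\leq1$. Put $m_i=\vol(Q_i)$, and let
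\[
\mathcal K=\Big\{a\in[-1,1]^N:\ \sum m_ia_i=0\Big\}.
\]
Each $a\in\mathcal K$ defines an equivariant function on cells by $a(\gamma Q_i)=\rho(\gamma)a_i$. Define
\begin{align*}
S(a)&=\big\{s\in\mathcal S:\ s(Q,Q')\,(a(Q')-a(Q))=|a(Q')-a(Q)|\ \text{ for adjacent }Q,Q'\big\},\\
F_i(s)&=\sum_{Q'}c(Q_i,Q')\,s(Q_i,Q'),\qquad i=1,\dots,N.
\end{align*}
Since $\rho$ preserves the order, the sign of $a(Q')-a(Q)$ is an element of $S(a)$, where the sign of $0$ is $0$. So $S(a)$ is nonempty and convex. The map $a\mapsto S(a)$ has closed graph because each $\rho(\gamma)$ is continuous.

Let $\Pi$ be the nearest point projection of $\R^N$ onto $\mathcal K$. By Kakutani's theorem, the set valued map
\[
(a,s)\mapsto\{\Pi(a+F(s))\}\times S(a)
\]
has a fixed point $(a,s)\in\mathcal K\times\mathcal S$. Thus $s\in S(a)$, and $F=F(s)$ lies in the normal cone of the polytope $\mathcal K$ at $a$. This means that for some $\lambda\in\R$,
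\begin{equation}\label{eq:kkt}
F_i\geq\lambda m_i\ \text{ if }a_i=1,\qquad
F_i=\lambda m_i\ \text{ if }|a_i|<1,\qquad
F_i\leq\lambda m_i\ \text{ if }a_i=-1.
\end{equation}

For $I\subset\{1,\dots,N\}$, the sum $\sum_{i\in I}F_i$ runs over the orbits of adjacent pairs whose first entry lies in $\bigcup_{i\in I}\Gamma Q_i$. By antisymmetry, the pairs whose second entry also lies there contribute a total of zero. In particular,
\begin{equation}\label{eq:flux}
\sum_{i=1}^NF_i=0.
\end{equation}

We claim that $I=\{i:a_i=1\}$ is empty. Suppose not. Since $a\in\mathcal K$, the set $I$ is a proper subset of $\{1,\dots,N\}$. As $M_k$ is connected, some cell $Q$ with $a(Q)=1$ is adjacent to a cell $Q'$ with $a(Q')<1$, and $s(Q,Q')=-1$ for every such pair. Hence $\sum_{i\in I}F_i<0$. The first inequality in \eqref{eq:kkt} gives $\lambda<0$, and then the other two conditions give $F_i<0$ for all $i\notin I$. This contradicts \eqref{eq:flux}. In the same way, no $a_i$ equals $-1$.

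Therefore $F_i=\lambda m_i$ for all $i$, and \eqref{eq:flux} forces $\lambda=0$. Let $u_k$ take the value $a(Q)$ on $Q$. Let $s_k(w)=s(Q,Q')$ if $x\in Q$ and $y\in Q'$ for an adjacent pair $(Q,Q')$, and let $s_k(w)=0$ otherwise. Properties (a)--(d) follow.
\end{proof}

\section{Calibrated Laminations}\label{sec:limit}

In this section, we let $k\to\infty$ and prove Theorems \ref{thm:main} and \ref{thm:fol}.

\subsection{Approximate Calibrations}
Put $c_n=\int_{\{w\in\R^n:|w|\leq1\}}|w_1|\,dw$. For $E\subset\tM$ and $\varphi\in C_c^\infty(\tM)$, define
\[
X_k(x)=\frac1{c_n}\int_{\B_x}s_k(w)\,w\,dw,\qquad
P_k(E;\varphi)=\frac1{c_n\e}\int_\B\varphi(x)\,|\one_E(y)-\one_E(x)|\,dm.
\]
The field $X_k$ is $\Gamma$-invariant. Pairing it with a unit vector shows that $|X_k|\leq1$. In what follows, $k$ is so large that $\tM_k$ contains the $3$-neighborhood of the support of $\varphi$, and the constants in the error terms are independent of $k$ and $E$.

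\begin{lem}\label{lem:approx}
We have $\int\ip{X_k}{\nabla\varphi}=O(\e)$. If $E=\{u_k>t\}$ for some $t$, then
\[
P_k(E;\varphi)=-\int_E\ip{X_k}{\nabla\varphi}+O(\e).
\]
\end{lem}

\begin{proof}
If $\psi$ is bounded with compact support, then (a) gives
\[
\int s_k\,(\psi(y)-\psi(x))\,dm=-2\int s_k\,\psi(x)\,dm.
\]
By (c), this vanishes when $\psi$ is constant on cells. Let $E$ be a union of cells. Then $\varphi\one_E$ is within $O(\e^2)$ of a function which is constant on cells and supported in a fixed compact set. Taking $\psi=\varphi\one_E$, we obtain
\[
\int s_k\,\varphi(y)(\one_E(y)-\one_E(x))\,dm+\int s_k\,\one_E(x)(\varphi(y)-\varphi(x))\,dm=O(\e^2).
\]
By Taylor's formula, the second integral is $c_n\e\int_E\ip{X_k}{\nabla\varphi}+O(\e^2)$. If $E=\tM_k$, the first integral vanishes, which proves the first assertion. If $E=\{u_k>t\}$, then by (b) the first integral equals $\int\varphi(y)|\one_E(y)-\one_E(x)|\,dm$. After applying $\iota$, this is $c_n\e P_k(E;\varphi)$.
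\end{proof}

Next, we record the compactness and lower semicontinuity properties of $P_k$.

\begin{lem}\label{lem:lsc}
Let $E_k\subset\tM$ be measurable sets such that $P_k(E_k;\varphi)$ is bounded for each $\varphi\geq0$. Then a subsequence of $E_k$ converges in $L^1_{loc}$. Any such limit $E$ has locally finite perimeter, and along that subsequence
\[
\int\varphi\,d|D\one_E|\leq\liminf P_k(E_k;\varphi)\qquad\text{for all }\varphi\geq0.
\]
\end{lem}

\begin{proof}
Fix a smooth function $\eta\geq0$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. Let $f_k(x)$ be the average of $\one_{E_k}(z)$ with the weight $\eta(d(x,z)/\e)\,dz$. On a compact set, and for large $k$, the normalized kernel is $O(\e^{-n})$. Its gradient in $x$ is $O(\e^{-n-1})$ and has integral zero in $z$. Hence
\[
|f_k(x)-\one_{E_k}(x)|+\e\,|\nabla f_k(x)|\leq C\int_{\B_x}|\one_{E_k}(y)-\one_{E_k}(x)|\,dw.
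\]
So $f_k$ is bounded in $W^{1,1}_{loc}$, and $f_k-\one_{E_k}\to0$ in $L^1_{loc}$. Rellich's theorem gives the subsequence.

For the inequality, consider the map
\[
Z\mapsto\frac1{c_n}\int_{|w|\leq1}\tanh\ip{Z}{w}\;w\,dw,\qquad Z\in\R^n.
\]
It is $O(n)$-equivariant, its differential is positive definite, and its norm tends to $1$ as $|Z|\to\infty$. It is therefore a diffeomorphism onto the open unit ball. Thus, for each smooth vector field $Y$ with $|Y|<1$, there is a smooth vector field $Z$ such that $\sigma(w)=\varphi(x)\tanh\ip{Z(x)}{w}$ satisfies
\[
|\sigma|\leq\varphi(x),\qquad\int_{\B_x}\sigma(w)\,w\,dw=c_n\varphi(x)Y(x).
\]
Let $\dot\sigma$ be the derivative of $\sigma$ along the geodesic flow. In normal coordinates at $x$, one sees that $\int_{\B_x}\dot\sigma\,dw=c_n\dv(\varphi Y)(x)$. Since $G_\e$ preserves $m$,
\begin{align*}
c_n\e\,P_k(E_k;\varphi)&\geq\int\sigma\,(\one_{E_k}(y)-\one_{E_k}(x))\,dm
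=\int\one_{E_k}(x)\,(\sigma\circ G_{-\e}-\sigma)\,dm\\
&=-c_n\e\int_{E_k}\dv(\varphi Y)+O(\e^2).
\end{align*}
Hence $\liminf P_k(E_k;\varphi)\geq-\int_E\dv(\varphi Y)$. Taking the supremum over $Y$ proves both remaining assertions.
\end{proof}

\subsection{The Limit}
We are now in a position to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After passing to a subsequence, $X_k$ converges weak-$*$ in $L^\infty$ to an invariant field $X$ with $|X|\leq1$. By Lemma \ref{lem:approx}, $X$ is a calibration, and $P_k(\{u_k>t\};\varphi)$ is bounded for each $t$ and $\varphi$. By Lemma \ref{lem:lsc} and a diagonal argument, we may assume that $\one_{\{u_k>t\}}$ converges almost everywhere for each rational $t$. Then $u_k$ converges almost everywhere to an equivariant function $u:\tM\to[-1,1]$.

Let $t\in(-1,1)$ be such that $\{u=t\}$ is null, which excludes only countably many values. Then $\{u_k>t\}$ converges to $E=\{u>t\}$ in $L^1_{loc}$. Lemmas \ref{lem:approx} and \ref{lem:lsc} give
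\[
\int\varphi\,d|D\one_E|\leq-\int_E\ip{X}{\nabla\varphi}\qquad\text{for all }\varphi\geq0.
\]
By Lemma \ref{lem:cal}(1), $X$ calibrates $E$. Taking monotone limits and using Lemma \ref{lem:cal}(3), we see that $X$ calibrates $\{u>t\}$ and $\{u\geq t\}$ for all $t\in[-1,1]$.

Next, we show that $|u|<1$ almost everywhere. The set $\{u=1\}$ is calibrated and $\Gamma$-invariant. If it is not null, then $u=1$ almost everywhere by Lemma \ref{lem:cal}(4). Choose a compact set $K\subset M$ with $\vol(K)>\vol(M\setminus K)$. The part of $D_k$ over $K$ stays in a bounded set, so
\[
\liminf\int_{D_k}u_k\geq\vol(K)-\vol(M\setminus K)>0.
\]
This contradicts (d). Applying the same argument to $\{u>-1\}$ shows that $\{u=-1\}$ is null.

We now return to the original coordinate, so that $u$ takes values in $\R$. The sets $\{u>t\}$ are minimizing, and their volume in any compact set tends to zero as $t\to\infty$. By (G1), $u$ is locally essentially bounded above, and similarly below. After a change on an invariant null set, $u$ is locally bounded and equivariant at every point.

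If the essential supremum or infimum of $u$ were finite, it would be a global fixed point of $\rho$. So both are infinite. Hence each of the sets $\{u>t\}$ and $\{u\geq t\}$ has nonempty boundary.

Finally, let $n\leq7$, and let $\widetilde\Lambda$ be the union of these boundaries. The sets are totally ordered by inclusion. By the strong maximum principle, two boundary components are disjoint or equal. Suppose that $x_j\to x$, where $x_j$ lies on a boundary with parameter $t_j$. The $t_j$ are bounded because $u$ is locally bounded. Along a monotone subsequence, the corresponding sets converge to $\{u>t\}$ or $\{u\geq t\}$ for some $t$, and $x$ lies on the boundary of the limit by (G2). So $\widetilde\Lambda$ is closed, and it is a lamination by (G3). It is $\Gamma$-invariant, and hence descends to $M$.
\end{proof}

\subsection{Bounded Distance}
On a closed manifold, equivariance alone keeps the new hypersurfaces near the old leaves.

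\begin{proof}[Proof of Theorem \ref{thm:fol}]
Apply Theorem \ref{thm:main} to the action on the leaf space, and put $E_t=\{u>t\}$. Then $\gamma E_t=E_{\rho(\gamma)t}$. Let $K\subset\tM$ be compact with $\Gamma K=\tM$, and choose $b$ so that $|u|<b$ and $|u_0|<b$ on the $1$-neighborhood of $K$. Both functions are essentially unbounded above and below. So there is $R$ such that, for every $x\in K$, the ball $B_R(x)$ meets each of the sets
\[
\{u>b\},\quad\{u<-b\},\quad\{u_0>b\},\quad\{u_0<-b\}
\]
in positive volume.

Let $x\in\partial E_t\cup L_t$. By equivariance we may assume that $x\in K$, and then $|t|\leq b$. Since $B_R(x)$ is connected and $u_0$ is continuous, $B_R(x)$ meets $L_t$. It also meets both $E_t$ and its complement in positive volume, so it meets $\partial E_t$. The proof follows.
\end{proof}

\section{Minimal Foliations of Products}\label{sec:product}

In this section, we keep $u$ fixed and improve the calibration. The idea is to choose the calibration which stays as far as possible from having length one.

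\subsection{The Extremal Calibration}
Let $\mathcal C$ be the set of calibrations on $M$ which calibrate all the sets $\{u>t\}$ and $\{u\geq t\}$. It is nonempty by Theorem \ref{thm:main}. It is also convex and weak-$*$ compact, because $\mu_{X,E}(\varphi)$ is affine and weak-$*$ continuous in $X$. Since $M$ has finite volume, the concave functional
\[
J(Y)=\int_M\sqrt{1-|Y|^2}
\]
is finite and weak-$*$ upper semicontinuous. From now on, $X$ is a maximizer of $J$ on $\mathcal C$. Define a unit vector field on $M\times\R$ by
\[
\nu=\big(-X,\sqrt{1-|X|^2}\big).
\]

\begin{lem}[Approximation by Minimal Graphs]\label{lem:graphs}
Let $B\subset M$ be a sufficiently small geodesic ball. Then there are solutions $v_j$ of the minimal surface equation on $B$ whose unit normals $\nu_j=(-\nabla v_j,1)/\sqrt{1+|\nabla v_j|^2}$ converge to $\nu$ in $L^2(B)$.
\end{lem}

\begin{proof}
We take $B$ so small that the lifts of the concentric ball $2B$ are disjoint. Write $J_B$ for the integral defining $J$, taken over $B$.

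First, let $Y$ be a vector field on $B$ with $|Y|\leq1$ and
\begin{equation}\label{eq:same}
\int_B\ip{Y-X}{\nabla\psi}=0\qquad\text{for all }\psi\in C^\infty(\overline B).
\end{equation}
We claim that $J_B(Y)\leq J_B(X)$. Let $X'$ equal $Y$ on $B$ and $X$ elsewhere. By \eqref{eq:same}, $X'$ is a calibration. Let $E$ be a set calibrated by $X$. Take $\varphi\geq0$ supported in a lift of $2B$ and equal to $1$ near the corresponding lift of $\overline B$. Then $X'=X$ on the support of $\nabla\varphi$, so $\mu_{X',E}(\varphi)=\mu_{X,E}(\varphi)=0$. By Lemma \ref{lem:cal}(1), $\mu_{X',E}$ vanishes near the lifts of $\overline B$. Away from them it equals $\mu_{X,E}=0$. Hence $X'\in\mathcal C$, and the claim follows from the maximality of $X$.

Now, for $|Y|\leq1$ and $\psi\in C^\infty(\overline B)$, consider
\[
\Phi(Y,\psi)=\int_B\Big(\sqrt{1-|Y|^2}+\ip{Y-X}{\nabla\psi}\Big).
\]
This is affine in $\psi$, and it is concave and upper semicontinuous in $Y$, which ranges over a weak-$*$ compact convex set. The minimax theorem \cite{Fa} gives $\inf_\psi\max_Y\Phi=\max_Y\inf_\psi\Phi$. The infimum over $\psi$ is $-\infty$ unless \eqref{eq:same} holds, so the right side equals $J_B(X)$ by the claim. Maximizing pointwise on the left side, we obtain
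\[
\inf_\psi\int_B\Big(\sqrt{1+|\nabla\psi|^2}-\ip{X}{\nabla\psi}\Big)=J_B(X).
\]

Let $\psi_j$ be a minimizing sequence, and let $v_j$ solve the minimal surface equation with $v_j=\psi_j$ on $\partial B$. Replacing $\psi_j$ by $v_j$ does not increase the area of the graph. It does not change $\int_B\ip{X}{\nabla\psi_j}$ either, since $\dv X=0$. With $W_j=\sqrt{1+|\nabla v_j|^2}\geq1$, we conclude that
\[
\frac12\int_B|\nu_j-\nu|^2\,W_j=\int_B\big(W_j-\ip{X}{\nabla v_j}\big)-J_B(X)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The Foliation}
The lemma holds in every dimension. The restriction $n\leq6$ enters only through (G2).

\begin{proof}[Proof of Theorem \ref{thm:product}]
Take $B$ and $v_j$ as in Lemma \ref{lem:graphs}, and let $B'\Subset B$. The graphs of $v_j+c$, $c\in\R$, foliate $B\times\R$, and their unit normal $\nu_j$ is divergence free. So their subgraphs are minimizing in $B\times\R$. As $n+1\leq7$, the graphs satisfy the bounds in (G2) near $\overline{B'}\times\R$, uniformly in $j$ and $c$.

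These bounds control the derivatives of $\nu_j$ along the leaves. The remaining derivative is
\[
\nabla_{\nu_j}\nu_j=-\nabla^{\top}\log f_j,\qquad f_j=\ip{\nu_j}{\partial_\tau}=1/W_j,
\]
where $\tau$ is the coordinate on $\R$ and $\nabla^\top$ is the gradient along the leaves. Since $\partial_\tau$ is a Killing field, $f_j$ is a positive solution of the Jacobi equation on each leaf. The coefficients of this equation are uniformly controlled. Harnack's inequality and the interior gradient estimate therefore give $|\nabla^\top f_j|\leq Cf_j$.

Hence the fields $\nu_j$ are uniformly Lipschitz on $B'\times\R$. They converge uniformly there, and the limit is $\nu$ by Lemma \ref{lem:graphs}. In particular, $X$ is locally Lipschitz.

Fix a point of $B'\times\R$. By (G2), the leaves through this point converge along a subsequence to a smooth minimal hypersurface of definite size, and this hypersurface is orthogonal to $\nu$. Locally, a hypersurface orthogonal to $\nu$ is the graph of a function $h$ with $Dh=\Psi(\,\cdot\,,h)$, where $\Psi$ is Lipschitz. By uniqueness and Lipschitz dependence for ordinary differential equations, these hypersurfaces form a Lipschitz foliation.

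The field $\nu$ is defined on all of $M\times\R$ and does not depend on $\tau$. So we obtain a global foliation which descends to $M\times S^1$ and is invariant under rotations. Along $\Lambda$, the continuous field $X$ is the unit normal of the leaves. Thus $\nu=(-X,0)$ along $\Lambda\times S^1$, and this set is a union of leaves.
\end{proof}

\begin{rem}[Leaves over the Gaps]
On each leaf, $\ip{\nu}{\partial_\tau}$ is a nonnegative Jacobi field, so it is either positive or identically zero. Hence the leaves over $\{|X|=1\}$ are vertical, and the leaves over $\{|X|<1\}$ are locally minimal graphs, whose slope becomes infinite as one approaches $\{|X|=1\}$. They play the role of the graphs of Jenkins and Serrin \cite{JS}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:qhs}]
The group $\Gamma$ acts on $\R$ with no global fixed point. Theorems \ref{thm:main} and \ref{thm:product} give a nonempty minimal lamination $\Lambda$ and a Lipschitz calibration $X$ which is the unit normal along its leaves.

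Suppose that $\Lambda$ has a nonzero transverse invariant measure. Let $\mu$ be the measure on $M$ which is locally its product with the area of the leaves. Then $X\mu$ is locally the distributional gradient of a function of bounded variation. Since $b_1(M)=0$, we have $X\mu=Df$ for a function $f\in BV(M)$. As $\dv X=0$,
\[
\mu(M)=\int_M\ip{X}{Df}=0,
\]
a contradiction. A compact leaf would define a transverse invariant measure, so there is no compact leaf.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Summary of Existence Results}
For an arbitrary metric on a closed manifold $M$, and an action of $\Gamma$ on the line with no global fixed point, the picture is as follows.

\smallskip
\noindent$\diamond$ \textbf{The action is by translations:} There are equivariant calibrated hypersurfaces, obtained by minimization \cite{Mo,Ban,AB,BC}.

\smallskip
\noindent$\diamond$ \textbf{The action is by arbitrary homeomorphisms:}
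\begin{itemize}
\item There are equivariant calibrated hypersurfaces, and this also holds in finite volume (Theorem \ref{thm:main}).
\item If the action comes from a taut $\R$-covered foliation, they lie at bounded distance from its leaves (Theorem \ref{thm:fol}).
\item If $n\leq6$, they extend to a minimal foliation of $M\times S^1$ (Theorem \ref{thm:product}).
\end{itemize}

\subsection{Open Questions}
Our method gives no control on the topology of the leaves. Least area disks need not be calibrated, so the identity \eqref{eq:flux} has no immediate counterpart for them.

\begin{question}
Let $\F$ be a taut $\R$-covered foliation of a closed hyperbolic $3$-manifold. Is $\F$ monotone equivalent, for every metric, to a lamination whose leaves lift to least area planes?
\end{question}

Kakutani's theorem also says nothing about uniqueness. For actions by translations, any calibration of one solution calibrates all the others, by convex duality. We do not know whether this persists.

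\begin{question}
Let $(u,X)$ and $(u',X')$ satisfy the conclusion of Theorem \ref{thm:main} for the same action, all of whose orbits are dense. Does $X$ calibrate the superlevel sets of $u'$?
\end{question}

Finally, Lima \cite{Li} asked whether every closed non-Haken hyperbolic $3$-manifold contains a closed embedded minimal surface with stable two-sided cover. When the fundamental group is left-orderable, Corollary \ref{cor:qhs} gives complete, injectively immersed, stable minimal surfaces, but these are never closed.

\begin{question}
Which closed hyperbolic $3$-manifolds contain a nonempty calibrated lamination?
\end{question}

\end{document}
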